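\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the density of polynomial $n$-tuples\\ of commuting isometries}
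\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agler, Knese, and McCarthy \cite{AKM} and Timko \cite{Timko} studied tuples of commuting isometries whose polynomial relations define a curve. We show that these special tuples approximate all others. For each $n\geq 2$ we construct a sequence of smooth distinguished varieties $\mc{V}_N\subseteq\CC^n$ such that every $n$-tuple of commuting isometries is a $*$-strong limit of cyclic tuples of shifts on these varieties. A generic $n$-tuple is within $2\pi/N$ in norm of a tuple of shifts on $\mc{V}_N$, and this order of approximation is best possible for curves of the same degree. We deduce that the universal $C^*$-algebra of $n$ commuting isometries has a residually finite dimensional Berger--Coburn--Lebow corner, the lifting property, and a computable norm.
\end{abstract}

\section{Introduction}

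Tuples of commuting isometries have resisted classification, but they become tractable when they satisfy enough polynomial equations. Agler, Knese, and McCarthy \cite{AKM} for pairs, and Timko \cite{Timko} for $n$-tuples, proved that a cyclic tuple of shifts whose equations define a curve is determined by that curve up to finite codimension. We ask how much of the general theory can be seen from this class. We find that it is dense, and so it determines every inequality satisfied by commuting isometries and their adjoints.

Throughout, Hilbert spaces are separable and $n\geq 2$. Let $\VV=(V_1,\dots,V_n)$ be a tuple of commuting isometries. We write $\Ann(\VV)$ for the ideal of polynomials $p$ with $p(\VV)=0$, and $Z(\Ann(\VV))$ for its zero set in $\CC^n$. A \textit{shift} is an isometry $V$ with no unitary summand, and its \textit{multiplicity} is $\dim\ker V^*$. Let $\DD$, $\TT$, and $\EE$ be the sets where $|z|<1$, $|z|=1$, and $|z|>1$. Following \cite{AgMc,Timko}, a variety in $\CC^n$ is \textit{distinguished} if it lies in $\DD^n\cup\TT^n\cup\EE^n$. For a measure $\mu$ on $\TT^n$, let $P^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$, and let $\bM_\mu$ be the tuple of coordinate multiplications on $P^2(\mu)$.

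\begin{example}\label{Ex:Pairs}
By \cite{BCL}, a pair of commuting isometries whose product is a shift is described by a unitary $U$ and a projection $P$, which are subject to no relations. Since $U$ and $P$ can be approximated separately by matrices, the pair is a $*$-strong limit of pairs of finite multiplicity. For $n\geq 3$ the corresponding data satisfy a system of commutation relations \cite{BCL,BDF}. Compression to finite dimensions does not preserve these, and the argument breaks down.
\end{example}

\begin{example}\label{Ex:Hardy}
The coordinate multiplications on $H^2(\DD^n)$ form a Fredholm tuple of index $\pm1$. The index is stable under small perturbations \cite{Curto}, so every commuting tuple near this one in norm has Taylor spectrum with non-empty interior. By the spectral mapping theorem, its annihilator is $\{0\}$. Thus approximation in norm is not always possible.
\end{example}

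Our results involve one fixed sequence of curves. For $N\geq 2$ put
\[ \mc{V}_N=\Big\{z\in\CC^n:\ \frac{z_1^N-c_1}{1-c_1z_1^N}=\dots=\frac{z_n^N-c_n}{1-c_nz_n^N}\Big\}, \]
where $c_1,\dots,c_n$ are small distinct positive numbers depending only on $n$ and $N$, and the common value may be $\infty$. This is a smooth irreducible distinguished variety. The set $\mc{V}_N\cap\TT^n$ carries a natural probability measure $\sigma_N$, and $\bS_N=\bM_{\sigma_N}$ consists of shifts of multiplicity $N^{n-1}$. The first result says that an arbitrary tuple is almost a direct summand of a tuple on $\mc{V}_N$.

\begin{quotation}
\noindent\textbf{Theorem \ref{Thm:Summand}.} Let $\VV$ be an $n$-tuple of commuting isometries on $\Hil$. There are a tuple $\WW$ of commuting shifts, jointly similar to $\bS_N\otimes I_\Hil$, and an isometry $J$ such that
\[ \|W_jJ-JV_j\|<\pi/N,\qquad \|W_j^*J-JV_j^*\|<\pi/N,\qquad j=1,\dots,n. \]
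\end{quotation}
The $n$-tuples of commuting isometries on $\ell^2$ form a complete metrizable space $\mathfrak{I}_n$ in the $*$-strong topology. The obstruction in Example \ref{Ex:Hardy} turns out to be exceptional.
\begin{quotation}
\noindent\textbf{Theorem \ref{Thm:Norm}.} For every $\UU$ in a dense $G_\delta$ subset of $\mathfrak{I}_n$ and every $N\geq2$, there is a tuple $\WW$ of commuting shifts with $Z(\Ann(\WW))=\mc{V}_N$ and $\max_j\|U_j-W_j\|<2\pi/N$. Every $n$-tuple of commuting isometries is a direct summand of such a $\UU$.
\end{quotation}
By Proposition \ref{Prop:Sharp}, no distinguished curve of the same degree improves on the order $1/N$. Our principal result is that scalar Hardy spaces suffice for $*$-strong approximation.
\begin{quotation}
\noindent\textbf{Theorem \ref{Thm:Cyclic}.} For every $\VV\in\mathfrak{I}_n$ there are strictly positive trigonometric polynomials $w_N$ such that unitary conjugates of $\bM_{w_N\sigma_N}$ converge $*$-strongly to $\VV$.
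\end{quotation}
These approximants are cyclic, so by \cite{Timko} each is the restriction of the single tuple $\bS_N$ to an invariant subspace of finite codimension, up to unitary equivalence. The analogous statement for one isometry is false, since a shift of multiplicity two is not a $*$-strong limit of cyclic isometries.

Let $\mc{C}_n$ be the universal unital $C^*$-algebra generated by commuting isometries $v_1,\dots,v_n$. Put $v=v_1\cdots v_n$ and $p=1-vv^*$. The corner $p\,\mc{C}_np$ contains the coefficients of the Berger--Coburn--Lebow model.
\begin{quotation}
\noindent\textbf{Theorem \ref{Thm:Cstar}.} The corner $p\,\mc{C}_np$ is residually finite dimensional, $\mc{C}_n$ has the lifting property, and the norm of $\mc{C}_n$ is computable.
\end{quotation}
We also obtain a Weyl--von Neumann theorem for generic tuples, and show that subnormal tuples with finite rank self-commutators are $*$-strongly dense among subnormal tuples.

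Apart from Example \ref{Ex:Pairs}, the closest earlier result known to us is that of Clou\^atre and Dor-On \cite{CD}. They show that the maximal $C^*$-cover of the polydisc algebra is residually finite dimensional. This approximates a tuple of commuting isometries by commuting contractive matrices, but not by isometries. Commutation relations can obstruct results of this kind: by \cite{CS} and \cite{MIP}, the universal $C^*$-algebra of two doubly commuting contractions is not residually finite dimensional.

Several of our tools are borrowed. The slowly varying weights in Section \ref{Sec:Summand} are in the spirit of Berg's technique \cite{Berg}, and tensoring with a shift model also underlies \cite{CD}. The proof of Theorem \ref{Thm:Norm} uses Pe{\l}czy\'nski's decomposition trick. The quadratic equations in Lemma \ref{Lem:Add} come from the theory of the symmetrized bidisc \cite{AY}, and the computability argument is that of Fritz, Netzer, and Thom \cite{FNT}.

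For a single operator, the norm limits of algebraic operators are completely known \cite{Voi74}. We do not obtain such a description for tuples of isometries.

\section{Preliminary Material}

This section collects the results that we quote and introduces a convenient form of $*$-strong convergence. For a multi-index $\alpha$ we write $\bA^\alpha=A_1^{\alpha_1}\cdots A_n^{\alpha_n}$, in this order if the operators do not commute. For two tuples, put
\[ \rho(\bA,\bB)=\inf_U\max_j\|UA_jU^*-B_j\|, \]
where $U$ ranges over unitary operators between the underlying spaces. By \cite{Ito}, a tuple of commuting isometries has a minimal commuting unitary extension, and this extension has the same annihilator.

\begin{proposition}[{\cite[Lem. 3.1 and Thms. 3.4, 4.4, 7.2]{Timko}}]\label{Fact:Timko}
Let $\VV$ be a non-zero tuple of commuting isometries with $\dim Z(\Ann(\VV))\leq1$.
\begin{enumerate}
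\item[\rm{(1)}] If $\VV$ has no direct summand consisting of unitaries, then each irreducible component of $Z(\Ann(\VV))$ is, after a permutation of coordinates, the product of a distinguished curve and a point of a torus.
\item[\rm{(2)}] If $\VV$ and $\WW$ are cyclic tuples of commuting shifts with the same annihilator, then each is unitarily equivalent to the restriction of the other to an invariant subspace of finite codimension.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{BCL}]\label{Fact:BCL}
A tuple of commuting isometries whose product is a shift of multiplicity $k<\infty$ is unitarily equivalent to a tuple of multiplications by matrix polynomials of degree at most one on $H^2\otimes\CC^k$.
\end{proposition}

\begin{proposition}[\cite{Parrott}]\label{Fact:Parrott}
If the first row and first column of a $2\times2$ operator matrix have norm at most $\epsilon$, then the remaining entry can be changed so that the matrix has norm at most $\epsilon$.
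\end{proposition}

A tuple $\VV$ of commuting isometries determines a representation $\pi_\VV$ of $\mc{C}_n$. We call $\VV$ \textit{universal} if $\pi_\VV$ is faithful and its range contains no non-zero compact operator. Such tuples exist, as any faithful representation may be repeated infinitely often. If $\UU$ is universal, so is $\UU\oplus\VV$ for every $\VV$. Voiculescu's theorem gives the following.

\begin{proposition}[\cite{Voi76}]\label{Fact:Voi}
If $\UU$ and $\UU'$ are universal and $\epsilon>0$, there is a unitary $Y$ such that each $YU_j'Y^*-U_j$ is compact and has norm less than $\epsilon$.
\end{proposition}

\begin{proposition}[{\cite[Thm. 10.4]{Borel}}]\label{Fact:Borel}
A connected solvable linear algebraic group acting algebraically on a non-empty complex projective variety has a fixed point.
\end{proposition}

A $C^*$-algebra has the \textit{lifting property} if every completely positive contraction from it into a quotient $C^*$-algebra $\mc{B}/\mc{J}$ lifts to a completely positive contraction into $\mc{B}$.

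\begin{proposition}[{\cite[Thm. 13.1.3]{BO}, \cite[Thm. 6]{Arveson}}]\label{Fact:Lift}
The full $C^*$-algebra of the free group on countably many generators has the lifting property. For a separable domain, the liftable completely positive contractions into $\mc{B}/\mc{J}$ are closed under pointwise norm limits.
\end{proposition}

We say that a bounded sequence of tuples $\bA^{(k)}$ on spaces $\Hil_k$ \textit{converges locally} to a tuple $\bA$ on $\Hil$ if there are contractions $J_k:\Hil\to\Hil_k$ such that, for all $x\in\Hil$ and all $j$,
\[ \|J_kx\|\to\|x\|,\quad \|(A_j^{(k)}J_k-J_kA_j)x\|\to0,\quad \|(A_j^{(k)*}J_k-J_kA_j^*)x\|\to0. \]
In that case $\|q(\bA)\|\leq\liminf_k\|q(\bA^{(k)})\|$ for every $*$-polynomial $q$, that is, every noncommutative polynomial in the operators and their adjoints.

\begin{lemma}\label{Lem:Local}
Local convergence has the following properties.
\begin{enumerate}
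\item[\rm{(1)}] If all the spaces are infinite dimensional, the $J_k$ may be taken unitary. Then $J_k^*A_j^{(k)}J_k\to A_j$ $*$-strongly.
\item[\rm{(2)}] The local limits of a uniformly bounded class of tuples form a class that is closed under local limits and under passage to direct summands.
\item[\rm{(3)}] If $\mc{L}_k$ is $\bA^{(k)}$-invariant and $\dist(J_kx,\mc{L}_k)\to0$ for every $x$, then $\bA^{(k)}|\mc{L}_k$ also converges locally to $\bA$.
\item[\rm{(4)}] If $\mc{L}_k$ and $\mc{L}$ are $\bA$-invariant and $P_{\mc{L}_k}\to P_{\mc{L}}$ strongly, then $\bA|\mc{L}_k$ converges locally to $\bA|\mc{L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix an orthonormal basis $(x_i)$ of $\Hil$. By polarization, the vectors $J_kx_i$ are asymptotically orthonormal. Orthonormalize $J_kx_1,\dots,J_kx_{r_k}$, with $r_k\to\infty$ slowly, and extend the resulting map to a unitary $U_k$. Then $\|(U_k-J_k)x\|\to0$ for all $x$.

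(2) For a summand, restrict the maps $J_k$. For an iterated limit, compose them and use a diagonal argument.

(3), (4) For an invariant subspace $\mc{L}$ of an operator $A$ we have $(A|\mc{L})^*P_{\mc{L}}=P_{\mc{L}}A^*$. Hence the maps $P_{\mc{L}_k}J_k$ in (3), and $P_{\mc{L}_k}|\mc{L}$ in (4), have the required properties.
\end{proof}

\section{The Model Varieties}

Fix $N\geq2$ and let $\Lambda=\{0,\dots,N-1\}^n$. We write $1_j$ for the $j$-th unit multi-index, $(e_\alpha)$ for the standard basis of $\ell^2(\Lambda)$, and
\[ b_a(t)=\frac{t+a}{1+at},\qquad -1<a<1. \]
For $c\in[0,1)^n$, define a tuple $\bS^c=(S_1,\dots,S_n)$ on $\mc{M}=\ell^2(\Lambda)\otimes H^2$ by
\[ S_j(e_\alpha\otimes f)=\begin{cases} e_{\alpha+1_j}\otimes f, & \alpha_j<N-1,\\ e_{\alpha-(N-1)1_j}\otimes b_{c_j}f, & \alpha_j=N-1.\end{cases} \]
These are commuting isometries that depend continuously in norm on $c$. Since $S_j^N$ is multiplication by $b_{c_j}$, each is a shift of multiplicity $N^{n-1}$. With $e=e_0\otimes1$, we have $S_1^{\alpha_1}\cdots S_n^{\alpha_n}e=e_\alpha\otimes1$ for $\alpha\in\Lambda$.

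Now suppose that the $c_j$ are distinct and positive. Let $\mc{X}$ be the set of $z\in(\CC\cup\{\infty\})^n$ for which the numbers $b_{-c_j}(z_j^N)$ coincide, and call their common value $t$. Then $\mc{V}=\mc{X}\cap\CC^n$ is the variety given by
\begin{equation}\label{Eq:Variety}
(z_i^N-c_i)(1-c_jz_j^N)=(z_j^N-c_j)(1-c_iz_i^N),\qquad 1\leq i,j\leq n.
\end{equation}
Put $\mc{R}=\mc{V}\cap\DD^n$, and let $\mc{O}$ be the algebra of functions holomorphic near $\cc{\mc{R}}$ in $\mc{V}$. The group $G$ of $n$-tuples of $N$-th roots of unity acts on $\mc{X}$ by coordinatewise multiplication. Let $\sigma$ be the $G$-invariant measure on $\mc{V}\cap\TT^n$ that $t$ carries to normalized arc length.

\begin{lemma}\label{Lem:Model}
Suppose the $c_j$ are distinct and positive.
\begin{enumerate}
\item[\rm{(1)}] $\mc{V}$ is a smooth irreducible distinguished curve, and each $z_j$ has degree $N^{n-1}$ on $\mc{X}$.
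\item[\rm{(2)}] Every $f\in\mc{O}$ is a uniform limit of polynomials on $\cc{\mc{R}}$.
\item[\rm{(3)}] The map $e_\alpha\otimes f\mapsto z^\alpha f(t)$ is a unitary from $\mc{M}$ onto $P^2(\sigma)$ carrying $\bS^c$ to $\bM_\sigma$. In particular $Z(\Ann(\bS^c))=\mc{V}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $z_j\mapsto b_{-c_j}(z_j^N)$ is ramified only over $-c_j$ and $-1/c_j$, and these $2n$ points are distinct. So at each point of $\mc{X}$, all coordinates but at most one are locally holomorphic functions of $t$. Thus $\mc{X}$ is locally a graph over one coordinate, and it is smooth.

The group $G$ acts simply transitively on the unramified fibres of $t$. Continuation around $-c_j$ multiplies $z_j$ by a primitive $N$-th root of unity and fixes the other coordinates. Hence $\mc{X}$ is connected. Each $z_j$ lies in $\DD$ exactly when $t$ does, and likewise for $\TT$, so $\mc{V}$ is distinguished. A generic value of $z_j$ determines $t$ and leaves $N$ choices for each other coordinate.

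(2) Decomposing $f$ under the characters of $G$ gives $f=\sum_{\alpha\in\Lambda}z^\alpha f_\alpha(t)$. Each $f_\alpha$ is holomorphic near $\cc{\DD}$ except possibly at the points $-c_j$. There it is $O(|t+c_j|^{-(N-1)/N})$, so the singularities are removable. Therefore $f_\alpha(t)=f_\alpha(b_{-c_1}(z_1^N))$ is a uniform limit of polynomials in $z_1$.

(3) The functions $z^\alpha t^k$, with $\alpha\in\Lambda$ and $k\geq0$, are orthonormal in $L^2(\sigma)$. By the proof of (2), their closed span is $P^2(\sigma)$. The identity $z_j^N=b_{c_j}(t)$ gives the intertwining. Finally, a polynomial vanishing on $\mc{V}\cap\TT^n$ vanishes on the irreducible curve $\mc{V}$.
\end{proof}

By (3), elements of $P^2(\sigma)$ extend holomorphically to $\mc{R}$, and norm convergence implies locally uniform convergence there.

\section{Approximate Direct Summands}\label{Sec:Summand}

We now encode an arbitrary tuple in a change of inner product for an ampliation of $\bS=\bS^c$. Put
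\[ \gamma_\alpha=\prod_{j=1}^n\sqrt{\frac{2}{N+1}}\,\sin\frac{\pi(\alpha_j+1)}{N+1}\quad(\alpha\in\Lambda),\qquad \gamma_\alpha=0\quad(\alpha\in\mathbb{Z}^n\setminus\Lambda). \]
Then $\sum_\alpha\gamma_\alpha^2=1$, and for each $j$
\begin{equation}\label{Eq:Kappa}
\sum_{\alpha\in\mathbb{Z}^n}(\gamma_{\alpha+1_j}-\gamma_\alpha)^2=\kappa^2,\qquad \kappa=2\sin\frac{\pi}{2N+2}<\frac{\pi}{N+1}.
\end{equation}
Let $\eta=N^{-2}$, and note that $\kappa^2+2\eta^2<\pi^2/N^2$. For a multi-index $\alpha$, write $\alpha'=(N-1,\dots,N-1)-\alpha$.

Let $\bA$ be any $n$-tuple of contractions on $\Hil$, commuting or not. On $\mc{M}\otimes\Hil$ we abbreviate $S_j\otimes I$ to $S_j$, and define
\begin{equation}\label{Eq:Construction}
\Phi=\sum_{\alpha\in\Lambda}\gamma_\alpha\,\bS^\alpha\otimes\bA^{\alpha'},\qquad D=(\eta^2I+\Phi^*\Phi)^{1/2},\qquad W_j=DS_jD^{-1}.
\end{equation}
Since $\Phi$ commutes with the isometry $S_j$, we have $S_j^*D^2S_j=D^2$. Thus $\WW$ is a tuple of commuting isometries. It is similar to $\bS\otimes I$, so it consists of shifts and has the same annihilator as $\bS$. Finally, put
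\[ Jh=(1+\eta^2)^{-1/2}D(e\otimes h),\qquad h\in\Hil. \]
As $\|\Phi(e\otimes h)\|^2=\sum_\alpha\gamma_\alpha^2\|\bA^{\alpha'}h\|^2$, the map $J$ is a contraction. It is an isometry when the $A_j$ are.

\begin{lemma}\label{Lem:Estimate}
There is a constant $C$, depending only on $n$ and $N$, with the following property. Suppose that $\bA=\VV$ consists of isometries with $\|V_iV_j-V_jV_i\|\leq\delta$, and that each entry of $\bS^c$ is within $\delta$ of the corresponding entry of $\bS^0$. Then
\[ \max\big(\|W_jJ-JV_j\|,\ \|W_j^*J-JV_j^*\|\big)\leq(\kappa^2+2\eta^2)^{1/2}+C\delta. \]
\end{lemma}
\begin{proof}
We first show that, for $h\in\Hil$ and $f\in\mc{M}\otimes\Hil$,
\begin{gather}
\|\Phi(S_je\otimes h-e\otimes V_jh)\|\leq(\kappa+C_1\delta)\|h\|,\label{Eq:First}\\
\big|\inner{\Phi f}{S_j^*\Phi(e\otimes h)-\Phi(e\otimes V_j^*h)}\big|\leq\big(\kappa\|\Phi f\|+C_1\delta\|f\|\big)\|h\|,\label{Eq:Second}
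\end{gather}
where $C_1$ depends only on $n$ and $N$.

Assume first that $\delta=0$, so that $c=0$ and the $V_j$ commute. The vector in \eqref{Eq:First} equals
\[ \sum_{\alpha\in\Lambda\cup(\Lambda+1_j)}(\gamma_{\alpha-1_j}-\gamma_\alpha)\,\bS^\alpha e\otimes\VV^{\alpha'+1_j}h. \]
The vectors $\bS^\alpha e$ occurring here are orthonormal, so \eqref{Eq:First} follows from \eqref{Eq:Kappa}.

For \eqref{Eq:Second}, let $f_\alpha\in\Hil$ be the coefficient of $e_\alpha\otimes1$ in $f$. Since $c=0$, the vector $S_j^*(e_\alpha\otimes1)$ is $e_{\alpha-1_j}\otimes1$ if $\alpha_j>0$, and is $0$ otherwise. So the coefficient of $e_\alpha\otimes1$ in $\Phi f$ is
\[ \sum_{0\leq\beta\leq\alpha}\gamma_\beta\VV^{\beta'}f_{\alpha-\beta}=\VV^{\alpha'}u_\alpha,\qquad\text{where}\quad u_\alpha=\sum_{0\leq\beta\leq\alpha}\gamma_\beta\VV^{\alpha-\beta}f_{\alpha-\beta}. \]
In particular $\sum_{\alpha\in\Lambda}\|u_\alpha\|^2\leq\|\Phi f\|^2$. Omitting the terms with $\gamma_{\alpha+1_j}=0$, we get
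\begin{align*}
\inner{\Phi f}{S_j^*\Phi(e\otimes h)}&=\sum_{\alpha\in\Lambda}\gamma_{\alpha+1_j}\inner{\VV^{\alpha'}u_\alpha}{\VV^{\alpha'-1_j}h}=\sum_{\alpha\in\Lambda}\gamma_{\alpha+1_j}\inner{u_\alpha}{V_j^*h},\\
\inner{\Phi f}{\Phi(e\otimes V_j^*h)}&=\sum_{\alpha\in\Lambda}\gamma_\alpha\inner{u_\alpha}{V_j^*h}.
\end{align*}
Subtracting and applying the Cauchy--Schwarz inequality proves \eqref{Eq:Second}.

Now let $\delta>0$. Replacing $\bS^c$ by $\bS^0$ changes $S_j$ and $\Phi$ by $O(\delta)$ in norm. Commutativity was used above only to replace products $\VV^\alpha\VV^\beta$ by $\VV^{\alpha+\beta}$, and each such replacement costs at most $|\alpha||\beta|\delta$ in norm. The number of replacements and the sizes of the multi-indices are bounded in terms of $n$ and $N$. This gives \eqref{Eq:First} and \eqref{Eq:Second} in general.

We turn to $W_j$ and $J$. The vector $g=S_je\otimes h-e\otimes V_jh$ has norm $\sqrt2\|h\|$, because $S_je\perp e$. Therefore
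\[ \|(W_jJ-JV_j)h\|^2\leq\|Dg\|^2=\|\Phi g\|^2+2\eta^2\|h\|^2, \]
and \eqref{Eq:First} gives the first estimate.

For the second, note that $(1+\eta^2)^{1/2}\inner{Df}{(W_j^*J-JV_j^*)h}$ equals
\[ \inner{\Phi f}{S_j^*\Phi(e\otimes h)-\Phi(e\otimes V_j^*h)}+\eta^2\inner{f}{S_j^*e\otimes h-e\otimes V_j^*h}. \]
We have $S_j^*e\perp e$ and $\|Df\|^2=\|\Phi f\|^2+\eta^2\|f\|^2$. By \eqref{Eq:Second}, the modulus of this expression is at most
\[ \big(\kappa\|\Phi f\|+\sqrt2\eta^2\|f\|+C_1\delta\|f\|\big)\|h\|\leq\big((\kappa^2+2\eta^2)^{1/2}+C_1\delta/\eta\big)\|Df\|\,\|h\|. \]
Since $D$ is surjective, the second estimate follows.
\end{proof}

Choose $\delta_N>0$ with $(\kappa^2+2\eta^2)^{1/2}+C\delta_N<\pi/N$. Then choose distinct positive $c_1,\dots,c_n$ so small that the entries of $\bS^c$ are within $\delta_N$ of those of $\bS^0$. From now on $\mc{V}_N$, $\sigma_N$, and $\bS_N$ denote the objects attached to this $c$, and we identify $\mc{M}$ with $P^2(\sigma_N)$. We have proved the following.

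\begin{theorem}\label{Thm:Summand}
Let $V_1,\dots,V_n$ be isometries on $\Hil$ that commute, or more generally satisfy $\|V_iV_j-V_jV_i\|\leq\delta_N$. There are a tuple $\WW$ of commuting shifts, jointly similar to $\bS_N\otimes I_\Hil$, and an isometry $J$ such that
\[ \|W_jJ-JV_j\|<\pi/N,\qquad \|W_j^*J-JV_j^*\|<\pi/N,\qquad j=1,\dots,n. \]
\end{theorem}

This already reduces inequalities to the case of finite multiplicity, with explicit bounds.

\begin{corollary}\label{Cor:Inequality}
Let $q$ be a $*$-polynomial made of $M$ words of length at most $k$, and let $\|q\|_1$ be the sum of the moduli of its coefficients. For every $n$-tuple $\VV$ of commuting isometries,
\[ \|q(\VV)\|\leq\sup_{\bB}\|q(\bB)\|+\pi k\|q\|_1/N, \]
where $\bB$ ranges over tuples of commuting shifts that satisfy the equations of $\mc{V}_N$ and have multiplicities at most $(kM+1)N^{n-1}$.
\end{corollary}
\begin{proof}
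Theorem \ref{Thm:Summand} gives $\|q(\WW)J-Jq(\VV)\|\leq\pi k\|q\|_1/N$, so it suffices to bound $\|q(\WW)y\|$ for a unit vector $y$. Let $\mc{L}$ be the $\WW$-invariant subspace generated by $y$ and the vectors $s(\WW)y$, where $s$ is a terminal segment of a word of $q$. Put $\bB=\WW|\mc{L}$. Induction on the length of $s$ shows that $s(\bB)y=s(\WW)y$. Hence $q(\bB)y=q(\WW)y$.

Modulo $z_j$, the equations \eqref{Eq:Variety} say that each $z_i^N$ is constant. So $\mc{L}/B_j\mc{L}$ is spanned by the images of the generators under the monomials $\bB^\alpha$ with $\alpha\in\Lambda$ and $\alpha_j=0$. There are at most $kM+1$ generators and $N^{n-1}$ such monomials.
\end{proof}

\section{Approximation in Norm}

For universal tuples, the complementary summand in Theorem \ref{Thm:Summand} can be absorbed. We first check that these tuples are generic.

\begin{lemma}\label{Lem:Generic}
The universal tuples form a dense $G_\delta$ subset of $\mathfrak{I}_n$.
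\end{lemma}
\begin{proof}
Let $Q_r$ be the projection onto the orthogonal complement of the first $r$ basis vectors of $\ell^2$. A tuple $\VV$ is universal exactly when $\pi_\VV(a)$ has essential norm $\|a\|$ for every $a\in\mc{C}_n$. Equivalently,
\[ \|Q_r\pi_\VV(a)Q_r\|>\|a\|-1/r \]
for all $r\geq1$ and all $a$ in a countable dense set. Each of these conditions is open. If $\UU$ is universal, then any $\VV$ is a local limit of the constant sequence $\VV\oplus\UU$. Density follows from Lemma \ref{Lem:Local}(1).
\end{proof}

\begin{theorem}\label{Thm:Norm}
Let $\UU$ be universal and $N\geq2$. There is a tuple $\WW$ of commuting shifts with $Z(\Ann(\WW))=\mc{V}_N$ and $\max_j\|U_j-W_j\|<2\pi/N$. The same holds with $\VV\oplus\UU$ in place of $\UU$, for any isometries $V_1,\dots,V_n$ whose commutators have norm at most $\delta_N$.
\end{theorem}
\begin{proof}
Let $\bA$ be $\UU$ or $\VV\oplus\UU$. Theorem \ref{Thm:Summand} provides $\WW'$ and $J$ with both errors at most some $\epsilon<\pi/N$. Identify the space of $\bA$ with $\ran J$. Relative to $\ran J\oplus(\ran J)^\perp$, the first column of $W_j'-(A_j\oplus0)$ is $W_j'J-JA_j$, and its first row is the adjoint of $W_j'^*J-JA_j^*$. By Proposition \ref{Fact:Parrott} there is a tuple $\mathbb{X}$, not necessarily commuting, with $\rho(\WW',\bA\oplus\mathbb{X})\leq\epsilon$.

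Let $\WW$ and $\mathbb{Y}$ be the direct sums of countably many copies of $\WW'$ and of $\bA\oplus\mathbb{X}$. Then $\rho(\WW,\mathbb{Y})\leq\epsilon$, and $\bA\oplus\mathbb{Y}$ is unitarily equivalent to $\mathbb{Y}$. Proposition \ref{Fact:Voi}, applied to $\UU$ and $\UU\oplus\WW$, gives $\rho(\bA,\bA\oplus\WW)=0$. Thus
\[ \rho(\bA,\WW)\leq\rho(\bA\oplus\WW,\bA\oplus\mathbb{Y})+\rho(\mathbb{Y},\WW)\leq2\epsilon<2\pi/N, \]
and a unitary conjugate of $\WW$ has the required properties.
\end{proof}

The coordinates have degree $d=N^{n-1}$ on $\mc{V}_N$, so the error above is $2\pi d^{-1/(n-1)}$. The exponent cannot be improved. In the next statement, the degree of a coordinate is summed over the irreducible components.

\begin{proposition}\label{Prop:Sharp}
Let $\UU$ be universal, and let $\WW$ be a tuple of commuting isometries. Suppose $Z(\Ann(\WW))$ lies in a distinguished variety $\mc{W}$ of pure dimension $1$ on which each coordinate has degree at most $d$. Then $\rho(\UU,\WW)\geq a_nd^{-1/(n-1)}$, where $a_n>0$ depends only on $n$.
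\end{proposition}
\begin{proof}
Suppose $\max_j\|U_j-W_j\|\leq\epsilon$ with $0<\epsilon\leq2$, and put $r=\sqrt n\,\epsilon$. Let $\zeta\in\TT^n$. The element $\sum_j(v_j-\zeta_j)^*(v_j-\zeta_j)$ is annihilated by a character of $\mc{C}_n$, so its image under $\pi_\UU$ is not invertible. Thus there are unit vectors $x$ for which $\sum_j\|(U_j-\zeta_j)x\|^2$ is arbitrarily small. The spectral theorem for the unitary extension of $\WW$ gives
\[ \sum_j\|(W_j-\zeta_j)x\|^2\geq\dist(\zeta,\mc{W}\cap\TT^n)^2. \]
Hence every point of $\TT^n$ is within $r$ of $\mc{W}\cap\TT^n$.

The set $\mc{W}\cap\TT^n$ is a union of at most $d$ paths, namely the lifts of $\TT$ under $z_1$. Their total length is at most $2\pi nd$, since each coordinate covers $\TT$ at most $d$ times. So $\TT^n$ is covered by at most $2\pi nd/r+d$ balls of radius $2r$. Comparing volumes, we find that $dr^{n-1}$ is bounded below by a positive constant depending only on $n$.
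\end{proof}

\section{Approximation by Cyclic Tuples}

The goal of this section is the following theorem. By Lemma \ref{Lem:Local}(1), it implies the version stated in the introduction.

\begin{theorem}\label{Thm:Cyclic}
For every $n$-tuple $\VV$ of commuting isometries there are strictly positive trigonometric polynomials $w_N$ on $\TT^n$ such that $\bM_{w_N\sigma_N}$ converges locally to $\VV$ as $N\to\infty$.
\end{theorem}

There are three steps. Lemma \ref{Lem:CyclicCase} treats the case where $\VV$ is already cyclic. Lemma \ref{Lem:Add} makes a finitely generated tuple cyclic at the cost of additional variables. Lemma \ref{Lem:Remove} shows that, on a smooth curve, these variables can be removed again.

\begin{lemma}\label{Lem:CyclicCase}
Theorem \ref{Thm:Cyclic} holds when $\VV$ is cyclic.
\end{lemma}
\begin{proof}
Let $\xi$ be a cyclic unit vector, and for each $N$ let $D$, $\WW$, and $J$ be as in Section \ref{Sec:Summand}. The closed subspace $\mc{L}_N=D(\mc{M}\otimes\xi)$ is $\WW$-invariant and contains $J\xi$. For $f\in\mc{M}=P^2(\sigma_N)$,
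\[ \|D(f\otimes\xi)\|^2=\int|f|^2w_N\,d\sigma_N,\qquad w_N(z)=\eta^2+\Big\|\sum_{\alpha\in\Lambda}\gamma_\alpha z^\alpha\VV^{\alpha'}\xi\Big\|^2. \]
So $\WW|\mc{L}_N$ is unitarily equivalent to $\bM_{w_N\sigma_N}$. For each polynomial $q$, Theorem \ref{Thm:Summand} gives
\[ \dist(Jq(\VV)\xi,\mc{L}_N)\leq\|Jq(\VV)\xi-q(\WW)J\xi\|\to0. \]
The vectors $q(\VV)\xi$ are dense, so Lemma \ref{Lem:Local}(3) applies.
\end{proof}

\subsection{Adding variables}

A tuple is \textit{subnormal} if it is the restriction of a commuting normal tuple to an invariant subspace. We prove the next lemma in this generality for later use.

\begin{lemma}\label{Lem:Add}
Let $\bA$ be a subnormal $n$-tuple of contractions with a finite cyclic set. There are a cyclic tuple $\bB$ of commuting isometries and linear forms $\ell_1,\dots,\ell_n$, each equal to half the sum of four coordinates, such that $\bA$ is unitarily equivalent to a direct summand of $(\ell_1(\bB),\dots,\ell_n(\bB))$. If $A_j$ is an isometry, so is $\ell_j(\bB)$.
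\end{lemma}
\begin{proof}
Let $x_1,\dots,x_k$ be a cyclic set with $\sum\|x_i\|^2=1$. Let $E$ be the spectral measure of the minimal normal extension, and put $\mu=\sum_i\inner{E(\cdot)x_i}{x_i}$. This is a probability measure on $\cc{\DD}^n$, and $|z_j|=1$ almost everywhere if $A_j$ is an isometry. The matrix of densities $d\inner{E(\cdot)x_i}{x_l}/d\mu$ is almost everywhere positive semidefinite with trace $1$. Let $(g_{il})$ be its positive square root.

On $\Omega=\cc{\DD}^n\times\TT^k$, with the product of $\mu$ and Haar measure, define
\[ y_i(z,\omega)=\sum_lg_{il}(z)\omega_l. \]
Let $\mc{P}_1$ be the closure in $L^2(\Omega)$ of the polynomials in $z$ and $y$. Monomials of different total degree in $y$ are orthogonal, so the part of degree one reduces multiplication by each $z_j$. The map $\sum q_i(\bA)x_i\mapsto\sum q_i(z)y_i$ is isometric, and it identifies $\bA$ with multiplication by $z$ on that part.

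List $z_1,\dots,z_n,y_1/k,\dots,y_k/k$ as $f_1,\dots,f_r$, so that $|f_i|\leq1$. Adjoin an independent variable $\theta$, uniformly distributed on $\TT$, and consider the $2r$ quadratic polynomials
\[ X^2-(f_i+\theta\cc{f_i})X+\theta,\qquad X^2-(f_i-\theta\cc{f_i})X-\theta. \]
Their roots lie on $\TT$. Indeed, if $\pm\theta=\lambda^2$ and $X=\lambda Y$, the equation becomes $Y^2-2\,\mathrm{Re}(\cc\lambda f_i)Y+1=0$. Label the two roots of each quadratic measurably, and interchange the labels according to an independent fair coin, one for each quadratic. We obtain $4r$ unimodular functions on a larger probability space.

Let $\mc{P}_2$ be the $L^2$-closure of the polynomials in these functions, and let $\bB$ be the tuple of multiplications by them on $\mc{P}_2$. It is a cyclic tuple of commuting isometries. Each $f_i$ is half the sum of four of the roots, so $\mc{P}_1\subseteq\mc{P}_2$ and multiplication by $z_j$ has the form $\ell_j(\bB)$.

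It remains to see that $\mc{P}_1$ reduces $\ell_j(\bB)$. Averaging a polynomial in the roots over the coins makes it symmetric in each pair of roots. The result is therefore a polynomial in the functions $f_i$, $\theta\cc{f_i}$, and $\theta$. Averaging over $\theta$ then leaves a polynomial in the $f_i$ alone. So conditional expectation onto $L^2(\Omega)$ restricts to the orthogonal projection of $\mc{P}_2$ onto $\mc{P}_1$. It commutes with multiplication by $z_j$, as required.
\end{proof}

\subsection{Removing variables}

\begin{lemma}\label{Lem:Remove}
Let $m\geq n\geq2$, let $\mc{V}\subseteq\CC^m$ and $\sigma$ be as in Lemma \ref{Lem:Model} with $m$ coordinates, and let $w$ be continuous and strictly positive on $\mc{V}\cap\TT^m$. Then multiplication by $(z_1,\dots,z_n)$ on $P^2(w\sigma)$ is a local limit of cyclic $n$-tuples of commuting isometries.
\end{lemma}
\begin{proof}
We first perturb $z_1$. Let $d$ be the degree of $z_2$. Choose $\lambda_0\in\DD$ whose fibre under $z_2$ consists of $d$ distinct points at which $z_1\neq0$. For $r\in(0,1)^m$, the function
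\[ h_r=z_1\prod_{i=1}^mb_{r_i}(z_i) \]
belongs to $\mc{O}$ and is unimodular on $\partial\mc{R}$.

Let $x\neq y$ be points of the fibre. The quotient $h_r(x)/h_r(y)$ is $x_1/y_1$ times the product of the functions $b_{r_i}(x_i)/b_{r_i}(y_i)$, each rational in the single variable $r_i$ and equal to $1$ at $r_i=1$. If $x_i\neq y_i$, the $i$-th factor vanishes at $r_i=-x_i$. So the quotient is not constant in $r$. It follows that $h_r$ is injective on the fibre for a dense set of $r$.

As $r\to(1,\dots,1)$, we have $h_r\to z_1$ boundedly and $\sigma$-almost everywhere. Hence multiplication by $h_r$ on $P^2(w\sigma)$ converges $*$-strongly to multiplication by $z_1$. It is thus enough to fix one $h=h_r$ that is injective on the fibre, and to approximate the tuple $\bM$ of multiplications by $(h,z_2,\dots,z_n)$.

Next we show that many cyclic subspaces of $\bM$ have finite codimension. For $\lambda$ near $\cc{\DD}$, let $x^1,\dots,x^d$ be the fibre of $z_2$ over $\lambda$, and put
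\[ \Delta(\lambda)=\prod_{i<k}\big(h(x^i)-h(x^k)\big)^2. \]
This function is holomorphic near $\cc\DD$, and $\Delta(\lambda_0)\neq0$. Given $f\in\mc{O}$, solve the Vandermonde system
\[ \Delta(\lambda)f(x^i)=\sum_{k=0}^{d-1}a_k(\lambda)h(x^i)^k,\qquad i=1,\dots,d. \]
By Cramer's rule, each $a_k$ is a product of two determinants. It is symmetric in the $x^i$ and locally bounded, so it is holomorphic near $\cc\DD$. Thus every element of $\Delta(z_2)\mc{O}$ is a uniform limit of polynomials in $h$ and $z_2$.

Write $H$ for $P^2(\sigma)$. As a topological vector space, $H$ does not change when $\sigma$ is multiplied by a continuous strictly positive weight. Let $Q$ be a polynomial whose zeros are those of $\Delta$ in $\DD$, counted with multiplicity. Then $Q(z_2)H$ is closed. Multiplication by $z_2$ is a shift, so multiplication by $z_2-\zeta$ has dense range for $\zeta\in\TT$. Therefore $\Delta(z_2)\mc{O}$ is dense in $Q(z_2)H$.

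The quotient $\mc{A}=\mc{O}/Q(z_2)\mc{O}$ is the algebra of jets along the zero divisor of $Q(z_2)$ on the smooth curve $\mc{V}$. It is a finite product of algebras $\CC[X]/(X^k)$. The divisor lies in $\mc{R}$, so the quotient map extends to a continuous surjection $\tau:H\to\mc{A}$. Since $\mc{O}$ is dense in $H$, the subspace $Q(z_2)H$ has codimension at most $\dim\mc{A}$. Hence $\ker\tau=Q(z_2)H$.

Let $\mc{B}=\tau(\CC[h,z_2,\dots,z_n])$. If $u\in\mc{O}$ is invertible, the $\bM$-invariant subspace $[u]$ generated by $u$ contains $\Delta(z_2)\mc{O}u=\Delta(z_2)\mc{O}$, and so it contains $\ker\tau$. Consequently
\begin{equation}\label{Eq:CyclicSubspace}
[u]=\tau^{-1}\big(\tau(u)\mc{B}\big).
\end{equation}
Every unit of $\mc{A}$ is an exponential, so it equals $\tau(u)$ for some invertible $u\in\mc{O}$.

The unit group of $\mc{A}$ is a connected commutative algebraic group, and it acts on the Grassmannian of subspaces of $\mc{A}$ of dimension $\dim\mc{B}$. The orbit of $\mc{B}$ is constructible, so its Euclidean closure is a projective variety. By Proposition \ref{Fact:Borel}, this closure contains a fixed point $\mc{I}$. The units span $\mc{A}$, so $\mc{I}$ is an ideal. Choose invertible $u_k\in\mc{O}$ with $\tau(u_k)\mc{B}\to\mc{I}$.

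The ideal $\mc{I}$ consists of the jets that vanish along some subdivisor of the divisor of $Q(z_2)$. By the Weierstrass theorem for the open Riemann surface $\mc{V}$ \cite[\S26]{Forster}, this subdivisor is the divisor of a holomorphic function $g$. Then $g$ has no zeros on $\partial\mc{R}$, and $Q(z_2)/g\in\mc{O}$. So $gH$ contains $\ker\tau$, and $\tau^{-1}(\mc{I})=gH$.

Now give $H$ the norm of $P^2(|g|^{-2}w\sigma)$, in which $\bM$ still consists of isometries. By \eqref{Eq:CyclicSubspace}, the projections onto $[u_k]$ converge to the projection onto $gH$. By Lemma \ref{Lem:Local}(4), the cyclic tuples $\bM|[u_k]$ converge locally to $\bM|gH$. Finally, $f\mapsto gf$ is a unitary from $P^2(w\sigma)$ onto $gH$ that commutes with $\bM$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Cyclic}}

\begin{proof}
We claim that $\VV$ is a local limit of cyclic $n$-tuples of commuting isometries. By Lemma \ref{Lem:Local}(2) and (4), we may assume that $\VV$ has a finite cyclic set. By Lemma \ref{Lem:Add}, $\VV$ is then a direct summand of the tuple formed by the first $n$ entries of
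\[ \big(\ell_1(\bB),\dots,\ell_n(\bB),\bB\big). \]
This is a cyclic tuple of commuting isometries, say of length $m$. Apply Lemma \ref{Lem:CyclicCase} to it, with $m$ in place of $n$, and keep the first $n$ entries of each approximant. The resulting $n$-tuples are of the kind treated in Lemma \ref{Lem:Remove}. The claim follows from that lemma and Lemma \ref{Lem:Local}(2).

So let $\VV^{(k)}$ be cyclic $n$-tuples converging locally to $\VV$. By Lemma \ref{Lem:CyclicCase}, there are strictly positive trigonometric polynomials $w_{k,N}$ such that $\bM_{w_{k,N}\sigma_N}$ converges locally to $\VV^{(k)}$ as $N\to\infty$. Take $w_N=w_{k(N),N}$, with $k(N)\to\infty$ sufficiently slowly.
\end{proof}

\section{Some Consequences}

We begin with a Weyl--von Neumann theorem, in which cyclic tuples on curves play the part of one dimensional summands.

\begin{corollary}\label{Cor:Weyl}
Let $\UU$ be universal and $\epsilon>0$. There is a tuple $\WW$ such that each $U_j-W_j$ is compact with norm less than $\epsilon$, and $\WW$ is unitarily equivalent to a direct sum of cyclic restrictions of the tuples $\bS_N$ to invariant subspaces of finite codimension.
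\end{corollary}
\begin{proof}
Apply Theorem \ref{Thm:Cyclic} to $\UU$. The direct sum of the approximants defines a faithful representation of $\mc{C}_n$, and it becomes universal when each summand is repeated infinitely often. Each $\bM_{w_N\sigma_N}$ is a cyclic tuple of shifts with the same annihilator as $\bS_N$. Now use Propositions \ref{Fact:Timko}(2) and \ref{Fact:Voi}.
\end{proof}

\begin{theorem}\label{Thm:Cstar}
Let $v=v_1\cdots v_n$ and $p=1-vv^*\in\mc{C}_n$.
\begin{enumerate}
\item[\rm{(1)}] The finite dimensional representations of $p\,\mc{C}_np$ separate its elements.
\item[\rm{(2)}] $\mc{C}_n$ has the lifting property.
\item[\rm{(3)}] There is an algorithm which, given a $*$-polynomial $q$ with coefficients in $\mathbb{Q}(i)$, computes $\sup_\VV\|q(\VV)\|$ to any prescribed accuracy. The supremum is over all $n$-tuples of commuting isometries.
\end{enumerate}
\end{theorem}
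\begin{proof}
(1) By Corollary \ref{Cor:Inequality}, tuples of shifts of finite multiplicity give a separating family of representations of $\mc{C}_n$. Each sends $p$ to a projection of finite rank.

(2) Let $\mc{F}$ be the full $C^*$-algebra of the free group on countably many generators. Choose a unital surjective $*$-homomorphism $\chi:\mc{F}\to\mc{C}_n$ and contractions $A_j\in\mc{F}$ with $\chi(A_j)=v_j$. The construction \eqref{Eq:Construction} does not require the $A_j$ to commute. It yields $D$ and commuting isometries $W_j$ in the spatial tensor product $C^*(\bS_N)\otimes\mc{F}$. If $\omega$ is the vector state given by $e$, then
\[ \psi_N(a)=J^*\pi_\WW(a)J=(1+\eta^2)^{-1}(\omega\otimes\mathrm{id})\big(D\pi_\WW(a)D\big) \]
defines a completely positive contraction $\psi_N:\mc{C}_n\to\mc{F}$.

The homomorphism $\mathrm{id}\otimes\chi$ carries $D$ and $\WW$ to the corresponding objects built from $(v_1,\dots,v_n)$. By Theorem \ref{Thm:Summand}, $\chi\psi_N(a)\to a$ for every $*$-polynomial $a$, and hence for every $a\in\mc{C}_n$. Let $\varphi:\mc{C}_n\to\mc{B}/\mc{J}$ be a completely positive contraction. By Proposition \ref{Fact:Lift}, $\varphi\chi$ lifts. So each $\varphi\chi\psi_N$ lifts, and so does their limit $\varphi$.

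(3) Let $\|q\|$ be the norm in $\mc{C}_n$, and let $s>0$ be rational. Suppose $\|q\|>s$. By Corollary \ref{Cor:Inequality} and Proposition \ref{Fact:BCL}, there are a commuting isometric tuple $\bB$ of degree one matrix multipliers on some $H^2\otimes\CC^k$, and a vector polynomial $x$, with $\|q(\bB)x\|>s\|x\|$. For fixed $k$ and fixed degree of $x$, the existence of such data is a first order statement about real numbers. It is decidable by Tarski's theorem.

Suppose instead that $\|q\|<s$. The generators are isometries, so the Archimedean Positivstellensatz applies \cite{Ozawa}: an element that is strictly positive in $\mc{C}_n$ is a sum of hermitian squares modulo the defining relations. In particular this holds for $s^2-q^*q$. The existence of such an identity, with bounded degrees and a bounded number of terms, is again decidable.

Searching for both kinds of certificate, over all rational $s>0$, produces lower and upper bounds that converge to $\|q\|$.
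\end{proof}

Bishop \cite{Bishop} showed that the subnormal operators are the strong limits of normal operators. In the $*$-strong topology the normal operators form a closed set. Their role is taken over by the subnormal operators with finite rank self-commutator, whose models also live on algebraic curves \cite{Yak}.

\begin{corollary}\label{Cor:Subnormal}
Every subnormal tuple on an infinite dimensional space is the $*$-strong limit of a bounded sequence of subnormal tuples $\bA$ for which all the operators $A_i^*A_j-A_jA_i^*$ have finite rank.
\end{corollary}
\begin{proof}
We may assume that the given tuple consists of contractions. By Lemmas \ref{Lem:Local}, \ref{Lem:Add}, and \ref{Lem:CyclicCase}, it is a local limit of tuples $(\ell_1(\WW),\dots,\ell_n(\WW))$, where $\WW$ consists of commuting shifts of finite multiplicity. These tuples are subnormal, and their entries have norm at most $2$. Each operator $W_i^*W_j-W_jW_i^*$ vanishes on $\ran W_i$, so it has finite rank.
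\end{proof}

One may ask whether the approximating curves can be chosen inside $Z(\Ann(\VV))$ when that variety has dimension greater than one. In general they cannot.

\begin{proposition}\label{Prop:Relations}
There is a cyclic tuple $\bB$ of commuting isometries that is not a local limit of tuples $\WW$ of commuting isometries with $\Ann(\bB)\subseteq\Ann(\WW)$ and $\dim Z(\Ann(\WW))\leq1$.
\end{proposition}
\begin{proof}
Let $K\subseteq\CC^4$ be the set of points $(x,x^{-1},y,y^{-1})$ with $(|x|,|y|)$ equal to $(1,1)$ or $(2,3)$. Give $K$ the sum of the normalized Haar measures of these two tori, and let $\bA$ be multiplication by the coordinates on the closure of the polynomials in $L^2$. The functions $x^ay^b$, with $a,b\in\mathbb{Z}$, form an orthogonal basis, and their squared norms are $1+4^a9^b$. So $\|A_11\|^2=5$ while $\|A_1^*1\|^2=16/5$, and $A_1$ is not normal.

Apply Lemma \ref{Lem:Add} to $\bA/3$, and multiply the linear forms by $3$. We obtain a cyclic $m$-tuple $\bB$ and a linear map $\ell:\CC^m\to\CC^4$ such that $\ell_1(\bB)$ is not normal. By construction, the unimodular functions defining $\bB$ take their values in the real algebraic set $K'=\TT^m\cap\ell^{-1}(K)$. So the ideal $\mc{I}$ of polynomials vanishing on $K'$ annihilates $\bB$. It contains $\ell_1\ell_2-1$ and $\ell_3\ell_4-1$. Also $Z(\mc{I})\cap\TT^m=K'$, because $\cc{z_j}=1/z_j$ on $\TT^m$.

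Local limits of normal operators are normal, so it suffices to show that $\ell_1(\WW)$ is normal for every $\WW$ as in the statement. We may discard the largest summand of $\WW$ consisting of unitaries. Consider an irreducible component of $Z(\Ann(\WW))$. By Proposition \ref{Fact:Timko}(1), its normalization contains a non-empty relatively compact open set whose boundary maps into $K'$. The functions $x=\ell_1$ and $y=\ell_3$ have no zeros there, and on the boundary
\[ \log|y|=\nu\log|x|,\qquad \nu=\log3/\log2. \]
By the maximum principle this identity holds inside as well. By analytic continuation, $dy/y=\nu\,dx/x$ on the compactified normalization. Both $dy/y$ and $dx/x$ have integer residues, and $\nu$ is irrational. So $x$ has no zeros or poles and is constant.

Thus $\ell_1$ takes finitely many values on $Z(\Ann(\WW))$. By the Nullstellensatz, the subnormal operator $\ell_1(\WW)$ satisfies a non-zero polynomial, and so it is normal.
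\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AKM} Agler, J.; Knese, G.; McCarthy, J. E., \textit{Algebraic pairs of isometries}, J. Operator Theory 67 (2012), 215--236.
\bibitem{AgMc} Agler, J.; McCarthy, J. E., \textit{Distinguished varieties}, Acta Math. 194 (2005), 133--153.
\bibitem{AY} Agler, J.; Young, N. J., \textit{A model theory for $\Gamma$-contractions}, J. Operator Theory 49 (2003), 45--60.
\bibitem{Arveson} Arveson, W., \textit{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.
\bibitem{BDF} Bercovici, H.; Douglas, R. G.; Foias, C., \textit{On the classification of multi-isometries}, Acta Sci. Math. (Szeged) 72 (2006), 639--661.
\bibitem{Berg} Berg, I. D., \textit{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1974), 377--383.
\bibitem{BCL} Berger, C. A.; Coburn, L. A.; Lebow, A., \textit{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.
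\bibitem{Bishop} Bishop, E., \textit{Spectral theory for operators on a Banach space}, Trans. Amer. Math. Soc. 86 (1957), 414--445.
\bibitem{Borel} Borel, A., \textit{Linear Algebraic Groups}, 2nd edition, Springer-Verlag, New York, 1991.
\bibitem{BO} Brown, N. P.; Ozawa, N., \textit{$C^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., Providence, RI, 2008.
\bibitem{CD} Clou\^atre, R.; Dor-On, A., \textit{Finite-dimensional approximations and semigroup coactions for operator algebras}, arXiv:2101.09776.
\bibitem{CS} Courtney, K.; Sherman, D., \textit{The universal $C^*$-algebra of a contraction}, arXiv:1811.04043.
\bibitem{Curto} Curto, R. E., \textit{Fredholm and invertible $n$-tuples of operators. The deformation problem}, Trans. Amer. Math. Soc. 266 (1981), 129--159.
\bibitem{Forster} Forster, O., \textit{Lectures on Riemann Surfaces}, Springer-Verlag, New York, 1981.
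\bibitem{FNT} Fritz, T.; Netzer, T.; Thom, A., \textit{Can you compute the operator norm?}, Proc. Amer. Math. Soc. 142 (2014), 4265--4276.
\bibitem{Ito} It\^o, T., \textit{On the commutative family of subnormal operators}, J. Fac. Sci. Hokkaido Univ. Ser. I 14 (1958), 1--15.
\bibitem{MIP} Ji, Z.; Natarajan, A.; Vidick, T.; Wright, J.; Yuen, H., \textit{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.
\bibitem{Ozawa} Ozawa, N., \textit{About the Connes embedding conjecture: algebraic approaches}, Jpn. J. Math. 8 (2013), 147--183.
\bibitem{Parrott} Parrott, S., \textit{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem}, J. Funct. Anal. 30 (1978), 311--328.
\bibitem{Timko} Timko, E. J., \textit{On polynomial $n$-tuples of commuting isometries}, arXiv preprint, April 2016.
\bibitem{Voi74} Voiculescu, D., \textit{Norm-limits of algebraic operators}, Rev. Roumaine Math. Pures Appl. 19 (1974), 371--378.
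\bibitem{Voi76} Voiculescu, D., \textit{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.
\bibitem{Yak} Yakubovich, D. V., \textit{Subnormal operators of finite type II. Structure theorems}, Rev. Mat. Iberoamericana 14 (1998), 623--681.
\end{thebibliography}
}

\end{document}
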